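\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\qhstr}{\mathsf{qh}\text{.}\mathsf{str}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
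\newcommand{\La}{\Lambda}

\begin{document}
\title{Geometry of quasi-hereditary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-hereditary structures on an Artin algebra form a finite poset, whose shape has so far been understood only for special families. We study this poset for an arbitrary algebra. Its cover relations are mutations, its Hasse diagram is the $1$-skeleton of a subcomplex of a generalized permutohedron, and each of its open intervals is contractible or homotopy equivalent to a sphere. The whole poset is contractible if the algebra has global dimension at most two. In global dimension three it can have the homotopy type of any finite simplicial complex. In particular, two quasi-hereditary orders need not be connected by adjacent transpositions, contrary to a statement in the literature.
\end{abstract}
\maketitle
\tableofcontents

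\section{Introduction}

Quasi-hereditary algebras originate in the work of Scott \cite{Sco87} and of Cline, Parshall and Scott \cite{CPS88} on highest weight theory. They include Schur algebras, the algebras describing blocks of category $\mathcal O$, and all algebras of global dimension at most two. Their definition involves an ordering of the simple modules, and a given algebra $A$ often admits many suitable orderings. Orderings with the same standard modules are identified, and the resulting classes are the \emph{quasi-hereditary structures} on $A$. Flores, Kimura and Rognerud \cite{FKR22} proposed to study all of them together. They made them into a finite poset $\qhstr(A)$, by restricting the usual order on tilting modules to the characteristic ones.

Two extreme cases are well understood. Every total order is quasi-hereditary exactly when $A$ is hereditary \cite[Theorem~1]{DR89a}, and an algebra with a simple preserving duality has at most one structure \cite{Cou20}. Among hereditary algebras one finds the weak order, the Tamari lattice, and also posets which are not lattices \cite{FKR22}. Adachi, Chan, Kimura and Tsukamoto \cite{ACKT25} determined which tilting modules are characteristic (see also \cite{Tsu26}), and described the structures on quadratic linear Nakayama algebras. Goto \cite{Got22} gave a criterion for two neighbours in a quasi-hereditary total order to be exchangeable.

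The order relation itself is much less understood. Happel and Unger \cite{HU05} identified the cover relations among all tilting modules, but this does not give the cover relations of a subposet. For hereditary algebras two structures can be compared through the composition factors of their standard modules, but this fails already for the commutative square (Example~\ref{ex-square}). The purpose of this article is to find the properties of $\qhstr(A)$ which hold for every Artin algebra, and to decide how complicated this poset can be.

We begin in Section~\ref{sec-merge} with the order relation. Write a total order as a word, from its largest element to its smallest. A \emph{merge} of two total orders is obtained by shuffling the two words and keeping the first occurrence of each letter.

\begin{thm}[Proposition~\ref{pro-order}, Theorem~\ref{thm-merge}]
Let $\sigma$ and $\tau$ be quasi-hereditary total orders for an Artin algebra $A$. Then $[\sigma]\preceq[\tau]$ if and only if $J'\cap J=J'J$ for all ideals $J$ in the heredity chain of $\sigma$ and $J'$ in the heredity chain of $\tau$. In this case every merge $\pi$ of $\sigma$ and $\tau$ is quasi-hereditary, and $[\sigma]\preceq[\pi]\preceq[\tau]$.
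\end{thm}

The lengths of the idempotent ideals of $A$ form a submodular function. In Section~\ref{sec-complex} we consider its base polytope $\Pi(A)$, which is a generalized permutohedron. Two distinct structures are said to be related by a \emph{mutation} if they contain total orders which differ by exchanging two neighbours.

\begin{thm}[Propositions~\ref{pro-vertex}, \ref{pro-face}, \ref{pro-hered}, Theorems~\ref{thm-cover}, \ref{thm-homotopy}]\label{intro-complex}
The quasi-hereditary structures on $A$ are vertices of $\Pi(A)$. Let $\K(A)$ be the complex of faces having only such vertices.
\begin{enumerate}
\item The cover relations of $\qhstr(A)$, the mutations, and the edges of $\K(A)$ are the same.
\item The vertices of a face of $\K(A)$ form an interval of $\qhstr(A)$. This interval is isomorphic to $\qhstr(H)$ for a hereditary algebra $H$.
\item The complex $\K(A)$ is homotopy equivalent to $\qhstr(A)$.
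\end{enumerate}
\end{thm}

Thus $\qhstr(A)$ is glued from posets of hereditary algebras. For a path algebra, $\Pi(A)$ is the hypergraphic polytope of the paths of the quiver, as considered in \cite{ABGPS25}. In that case the fact that the edges generate the order also follows from \cite[Lemma~2.21]{FKR22} and a theorem of G\'elinas \cite{Gel25}.

In Section~\ref{sec-interval} we determine the homotopy type of every interval.

\begin{thm}[Theorem~\ref{thm-interval}]\label{intro-interval}
Let $A$ be an Artin algebra and $\p\prec\q$ in $\qhstr(A)$. If $[\p,\q]$ is the vertex set of a face of $\Pi(A)$ of dimension $d$, then the open interval $(\p,\q)$ is homotopy equivalent to $S^{d-2}$. Otherwise it is contractible. In particular, the M\"obius function of $\qhstr(A)$ takes values in $\{0,1,-1\}$.
\end{thm}

This contains the known results for the weak order of the symmetric group \cite{Bjo84} and for the Tamari lattice \cite{BW97}. Similar statements hold for posets of regions of hyperplane arrangements \cite{Ede84,EW85}, and for lattices whose Hasse diagram is the graph of a simple polytope \cite{Her18} (see also \cite{GH24}). They do not apply here: our poset need not be a lattice, $\Pi(A)$ need not be simple or a zonotope, and $\K(A)$ is a proper subcomplex unless $A$ is hereditary.

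Although the intervals are so restricted, the whole poset is not. Sections~\ref{sec-two} and \ref{sec-three} show that its homotopy type changes from trivial to arbitrary between global dimensions two and three.

\begin{thm}[Theorems~\ref{thm-two}, \ref{thm-three}]\label{intro-global}
\leavevmode
\begin{enumerate}
\item If $A$ is an Artin algebra with $\gldim A\leq2$, then $\qhstr(A)$ is contractible.
\item For every field $\kk$ and every nonempty finite simplicial complex $\Gamma$, there is a finite dimensional $\kk$-algebra $A$ with $\gldim A\leq3$ such that $\qhstr(A)$ is homotopy equivalent to $\Gamma$.
\end{enumerate}
\end{thm}

It is stated in \cite[Theorem~1.1]{Got22} that any two quasi-hereditary total orders are joined by adjacent transpositions passing only through quasi-hereditary orders. Theorem~\ref{intro-global} shows that this is not true in general. Example~\ref{ex-disconnected} is a counterexample with seven simple modules, and its verification uses no topology. Our results give the following corrected statement.

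\begin{cor}
Two quasi-hereditary total orders are joined in this way if and only if their structures lie in the same connected component of $\qhstr(A)$. This is always the case if $\gldim A\leq2$. In global dimension three there can be any number of components.
\end{cor}

\begin{notation}
Algebras are basic Artin algebras, and $\ell$ denotes length over the ground ring. Modules are finitely generated right modules unless we say otherwise. We fix a complete set $\{e_i\}_{i\in I}$ of primitive orthogonal idempotents of $A$, put $n=|I|$ and $P(i)=e_iA$, and write $S(i)$ for the top of $P(i)$. For $T\subseteq I$ we put
\[
e_T=\sum_{i\in T}e_i,\qquad J_T=Ae_TA,\qquad A_T=A/J_T.
\]
We write $X_T=X/XJ_T$ for a module $X$, and similarly for left modules. The path $\alpha\beta$ is $\alpha$ followed by $\beta$. Topological properties of a poset refer to its order complex, and $S^{-1}$ is the empty set.
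\end{notation}

\section{Preliminaries}

\subsection{Heredity sequences}
A primitive idempotent $e$ of an algebra $B$ is \emph{heredity} if $eBe$ is a division ring and the multiplication map $Be\otimes_{eBe}eB\to B$ is injective. When $eBe$ is a division ring, the second condition is equivalent to $BeB$ being projective as a right module, and also to $BeB$ being projective as a left module \cite[Appendix, Statement~7]{DR89a}.

Let $\sigma=(\sigma_1,\dots,\sigma_r)$ be a sequence of distinct elements of $I$. Its \emph{upper sets} are the sets $T_k=\{\sigma_1,\dots,\sigma_k\}$ for $0\leq k\leq r$, and its \emph{steps} are the pairs $(T_{k-1},\sigma_k)$. A step $(T,i)$ is \emph{heredity} if $e_i$ is heredity in $A_T$. We call $\sigma$ a \emph{heredity sequence} if all its steps are heredity.

From now on an \emph{order} is a total order on $I$, written as a sequence $\sigma=(\sigma_1,\dots,\sigma_n)$ from the top down. For a step $(T,i)$ of $\sigma$, the right and left standard modules of weight $i$ are
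\[
\Delta_\sigma(i)=e_iA_T,\qquad \Delta^\op_\sigma(i)=A_Te_i.
\]
The costandard module $\nabla_\sigma(i)$ is the dual of $\Delta^\op_\sigma(i)$. We write $\F(\Delta_\sigma)$ for the category of modules filtered by the $\Delta_\sigma(i)$, and define $\F(\Delta^\op_\sigma)$ in the same way.

We use the following facts from \cite{CPS88,DR92,Rin91}. The order $\sigma$ is \emph{quasi-hereditary} if and only if it is a heredity sequence, if and only if $A\in\F(\Delta_\sigma)$ and $[\Delta_\sigma(i):S(i)]=1$ for all $i$. The ideals $J_{T_k}$ then form its \emph{heredity chain}, and each $A_{T_k}$ belongs to $\F(\Delta_\sigma)$ and to $\F(\Delta^\op_\sigma)$. Moreover $\F(\Delta_\sigma)$ is closed under direct summands and kernels of epimorphisms, and
\begin{equation}\label{eq-tor}
\Tor^A_m(X,Y)=0\qquad\text{for } m\geq1,\ X\in\F(\Delta_\sigma),\ Y\in\F(\Delta^\op_\sigma).
\end{equation}
The last statement is the dual of $\Ext^m_A(\F(\Delta_\sigma),\F(\nabla_\sigma))=0$. The next lemma is also standard, and we use it for left modules as well.

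\begin{lem}\label{lem-filt}
Let $\sigma$ be a quasi-hereditary order. The following are equivalent for a module $X$.
\begin{enumerate}
\item $X\in\F(\Delta_\sigma)$.
\item $\Tor_1^A(X,A_T)=0$ for every upper set $T$ of $\sigma$.
\item For every step $(T,i)$ of $\sigma$, the map $X_Te_i\otimes_{e_iA_Te_i}e_iA_T\to X_T$ is injective.
\end{enumerate}
In this case $X_T\in\F(\Delta_\sigma)$ for every upper set $T$ of $\sigma$.
\end{lem}
\begin{proof}
By \eqref{eq-tor}, (1) implies (2). To deduce (3) from (2), tensor $X$ with the exact sequence
\[
0\to A_Te_i\otimes_{e_iA_Te_i}e_iA_T\to A_T\to A_{T\cup\{i\}}\to0.
\]
If (3) holds, then the kernel of $X_T\to X_{T\cup\{i\}}$ is a direct sum of copies of $\Delta_\sigma(i)$. This gives (1) and the last assertion.
\end{proof}

\subsection{Poset of quasi-hereditary structures}
The \emph{structure} $[\sigma]$ of a quasi-hereditary order $\sigma$ is the set of orders with the same standard modules. Structures are defined in \cite{FKR22} with partial orders, but each class there contains a total order, so the two definitions agree. For $\q=[\sigma]$ we write $\Delta_\q=\Delta_\sigma$ and $\Delta^\op_\q=\Delta^\op_\sigma$. We need three facts from \cite[Lemmas~2.3, 2.18, 2.20, 2.21 and Proposition~2.9]{FKR22}.

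First, the modules $\Delta^\op_\q(i)$ depend only on $\q$, and the partial order on the set $\qhstr(A)$ of structures is given by
\begin{equation}\label{eq-order}
\p\preceq\q\iff\F(\Delta_\q)\subseteq\F(\Delta_\p)\iff\F(\Delta^\op_\p)\subseteq\F(\Delta^\op_\q).
\end{equation}
Second, if $\p\preceq\q$, then for every $i$ there are surjections
\begin{equation}\label{eq-surj}
\Delta_\q(i)\twoheadrightarrow\Delta_\p(i),\qquad \Delta^\op_\p(i)\twoheadrightarrow\Delta^\op_\q(i).
\end{equation}
Third, let $\unlhd_\q$ be the transitive closure of the relation in which $j\unlhd_\q i$ whenever the simple module of weight $j$ occurs in $\Delta_\q(i)$ or in $\Delta^\op_\q(i)$. Then $\unlhd_\q$ is a partial order, the \emph{minimal adapted order} of $\q$, and the orders in $\q$ are exactly its linear extensions. We write $\lhd_\q$ for the strict relation.

\subsection{Posets and polytopes}
We use Quillen's fibre lemma \cite[Theorem~10.5]{Bjo95}. It says that an order preserving map $f\colon P\to Q$ of finite posets is a homotopy equivalence if all the posets $f^{-1}(Q_{\leq y})$ are contractible, or if all the posets $f^{-1}(Q_{\geq y})$ are contractible.

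Let $\Pi\subseteq\R^I$ be a polytope. For $h\in\R^I$, let $F(h)$ be the face on which the linear form $h$ is maximal. If $F(h)$ and $F(g)$ meet, then
\begin{equation}\label{eq-convex}
F((1-s)h+sg)=F(h)\cap F(g)\qquad\text{for }0<s<1.
\end{equation}

\begin{lem}\label{lem-mccord}
Let $L$ be a set of nonempty faces of $\Pi$, ordered by inclusion. Then $L$ is weakly homotopy equivalent to the space $\{h\in\R^I\mid F(h)\in L\}$.
\end{lem}
\begin{proof}
Give $L$ the topology whose open sets are the order ideals. Then $h\mapsto F(h)$ is continuous. If $F(g)=G\in L$, then by \eqref{eq-convex} the preimage of the basic open set $L_{\leq G}$ is star-shaped with centre $g$. By McCord's theorems \cite[Theorems~2 and 6]{McC66}, a map to $L$ for which all these preimages are contractible is a weak homotopy equivalence, and the finite space $L$ is weakly equivalent to its order complex.
\end{proof}

An order $\sigma$ is \emph{compatible} with $h\in\R^I$ if $h(\sigma_1)\geq\dots\geq h(\sigma_n)$. The functions with which $\sigma$ is compatible form the \emph{chamber} of $\sigma$. If a convex cone is a union of chambers, then the corresponding orders are connected by adjacent transpositions, as one sees by following a generic segment. We also note that if $h'$ is obtained from $h$ by increasing the value at $t$, then each order compatible with $h'$ comes from an order compatible with $h$ by moving $t$ upwards, possibly by zero places.

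\section{Quasi-hereditary structures and merges}\label{sec-merge}

In this section we show that the ideals in the heredity chains of two comparable structures can be added to produce new heredity chains. Recall that
\[
\Tor_1^A(A_U,A_T)\cong(J_U\cap J_T)/J_UJ_T,\qquad A_U\otimes_AA_T\cong A_{T\cup U}.
\]

\begin{pro}\label{pro-order}
For quasi-hereditary orders $\sigma$ and $\tau$ the following are equivalent.
\begin{enumerate}
\item $[\sigma]\preceq[\tau]$.
\item $A_U\in\F(\Delta_\sigma)$ for every upper set $U$ of $\tau$.
\item $A_T\in\F(\Delta^\op_\tau)$ for every upper set $T$ of $\sigma$.
\item $J_U\cap J_T=J_UJ_T$ for all upper sets $T$ of $\sigma$ and $U$ of $\tau$.
\end{enumerate}
\end{pro}
\begin{proof}
Clearly (1) implies (2). For a step $(U,i)$ of $\tau$, the module $\Delta_\tau(i)$ is a direct summand of the kernel of $A_U\to A_{U\cup\{i\}}$. Hence (2) implies (1). By Lemma~\ref{lem-filt}, each of (2) and (3) is equivalent to (4).
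\end{proof}

\begin{lem}\label{lem-grid}
Let $\sigma$ and $\tau$ be heredity sequences, of any lengths. Assume that $\Tor_1^A(A_U,A_T)=0$ for all upper sets $T$ of $\sigma$ and $U$ of $\tau$. Let $T$ and $U$ be such sets and let $i\notin T\cup U$. If $(T,i)$ is a step of $\sigma$, or if $(U,i)$ is a step of $\tau$, then $e_i$ is heredity in $A_{T\cup U}$.
\end{lem}
\begin{proof}
Suppose that $(T,i)$ is a step of $\sigma$. Put $B=A_T$, $\overline B=A_{T\cup U}$ and $e=e_i$. Apply $A_U\otimes_A-$ to
\[
0\to BeB\to B\to A_{T\cup\{i\}}\to0.
\]
Since $\Tor_1^A(A_U,A_{T\cup\{i\}})=0$, the map $\overline B\otimes_BBeB\to\overline B$ is injective. Its image is $\overline Be\overline B$. The left $B$-module $BeB$ is projective, so the left $\overline B$-module $\overline Be\overline B$ is projective. The ring $e\overline Be$ is a nonzero quotient of the division ring $eBe$. Hence $e$ is heredity in $\overline B$. The other case is proved in the same way with the functor $-\otimes_AA_T$.
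\end{proof}

\begin{dfn}
A \emph{merge} of two orders $\sigma$ and $\tau$ is an order obtained from a shuffle of the words $\sigma_1\cdots\sigma_n$ and $\tau_1\cdots\tau_n$ by deleting the second occurrence of each letter.
\end{dfn}

\begin{thm}\label{thm-merge}
Let $\sigma$ and $\tau$ be quasi-hereditary orders with $[\sigma]\preceq[\tau]$. Then every merge $\pi$ of $\sigma$ and $\tau$ is quasi-hereditary, and $[\sigma]\preceq[\pi]\preceq[\tau]$.
\end{thm}
\begin{proof}
Each step of $\pi$ has the form $(T\cup U,i)$ considered in Lemma~\ref{lem-grid}, and the hypothesis of that lemma holds by Proposition~\ref{pro-order}. So $\pi$ is quasi-hereditary.

Each upper set of $\pi$ is a union $T\cup U$ of upper sets of $\sigma$ and $\tau$. Since $A_U\in\F(\Delta_\sigma)$, Lemma~\ref{lem-filt} gives $A_{T\cup U}=(A_U)_T\in\F(\Delta_\sigma)$. Since $A_T\in\F(\Delta^\op_\tau)$, it also gives $A_{T\cup U}\in\F(\Delta^\op_\tau)$. By Proposition~\ref{pro-order} we get $[\sigma]\preceq[\pi]\preceq[\tau]$.
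\end{proof}

We will apply the theorem in the following form.

\begin{cor}\label{cor-raise}
Let $\sigma$ and $\tau$ be quasi-hereditary orders whose structures are comparable, in either direction. Suppose that $\sigma_k=\tau_k$ for $k<l$. Let $\pi$ be obtained from $\sigma$ by moving $\tau_l$ upwards to a position $m\geq l$. Then $\pi$ is quasi-hereditary and $[\pi]$ lies between $[\sigma]$ and $[\tau]$.
\end{cor}
\begin{proof}
The order $\pi$ is the merge given by the shuffle
\[
\tau_1\cdots\tau_{l-1}\,\sigma_1\cdots\sigma_{m-1}\,\tau_l\,\sigma_m\cdots\sigma_n\,\tau_{l+1}\cdots\tau_n.\qedhere
\]
\end{proof}

\begin{exa}\label{ex-square}
Let $A$ be the commutative square with paths $1\to2\to4$ and $1\to3\to4$. An order is quasi-hereditary unless its first two letters are $2$ and $3$. Take $\sigma=(2,4,3,1)$ and $\tau=(3,1,2,4)$. Then $\Delta_\sigma(2)=\Delta_\tau(2)=P(2)$, and the other $\Delta_\sigma(i)$ are simple. So $\Delta_\tau(i)$ surjects onto $\Delta_\sigma(i)$ for every $i$. However $\Delta_\tau(1)$ has composition factors $S(1)$ and $S(2)$, so it is not in $\F(\Delta_\sigma)$. The two structures are incomparable, and the merge $(2,3,4,1)$ is not quasi-hereditary.
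\end{exa}

\section{The complex of quasi-hereditary structures}\label{sec-complex}

\subsection{The polytope of idempotent ideals}
We have $J_{T\cup U}=J_T+J_U$ and $J_{T\cap U}\subseteq J_T\cap J_U$. Hence the function $T\mapsto\ell(J_T)$ is submodular.

\begin{dfn}
We denote by $\Pi(A)$ the base polytope of this function:
\[
\Pi(A)=\Bigl\{\xi\in\R^I\Bigm|\sum_{i\in T}\xi(i)\leq\ell(J_T)\text{ for all }T\subseteq I,\ \sum_{i\in I}\xi(i)=\ell(A)\Bigr\}.
\]
\end{dfn}

For any order $\sigma$ define $\xi^\sigma\in\R^I$ by $\xi^\sigma(i)=\ell(J_{T\cup\{i\}}/J_T)$, where $(T,i)$ runs over the steps of $\sigma$. By Edmonds' greedy theorem \cite{Edm70}, the vertices of the face $F(h)$ of $\Pi(A)$ are the points $\xi^\sigma$ with $\sigma$ compatible with $h$. In particular, the normal cone of a vertex $\xi$ is the union of the chambers of the orders $\sigma$ with $\xi^\sigma=\xi$.

\begin{lem}\label{lem-swap}
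Let $\sigma$ be a quasi-hereditary order in which $j$ lies immediately above $i$, and let $\sigma'$ be obtained by exchanging them. Put $B=A_T$, where $T$ is the set of elements above $j$. The following are equivalent.
\begin{enumerate}
\item $e_iBe_j=0=e_jBe_i$.
\item $\sigma'$ is quasi-hereditary and $[\sigma']=[\sigma]$.
\item $\xi^{\sigma'}=\xi^\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
The two orders have the same standard modules in the weights other than $i$ and $j$, and
\begin{equation}\label{eq-swap}
\begin{aligned}
\Delta_\sigma(j)&=e_jB,&\Delta_\sigma(i)&=e_iB/e_iBe_jB,\\
\Delta_{\sigma'}(j)&=e_jB/e_jBe_iB,&\Delta_{\sigma'}(i)&=e_iB.
\end{aligned}
\end{equation}
Hence (1) and (2) are equivalent. Comparing the coordinates of index $i$, we see that (3) means $Be_iB\cap Be_jB=0$. This implies (1).

Conversely, assume (1) and put $\overline B=B/Be_jB$. Then $Be_i=\overline Be_i$ and $e_iB=e_i\overline B$. Since $e_i$ is heredity in $\overline B$, the composite of the surjections
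\[
Be_i\otimes_{e_iBe_i}e_iB\to Be_iB\to\overline Be_i\overline B
\]
is bijective. So the second map is injective, which gives (3).
\end{proof}

\begin{pro}\label{pro-vertex}
Let $\sigma$ be a quasi-hereditary order and $\q=[\sigma]$. An order $\pi$ satisfies $\xi^\pi=\xi^\sigma$ if and only if $\pi\in\q$. The normal cone of $\xi^\sigma$ is
\[
R_\q=\{h\in\R^I\mid h(j)\leq h(i)\text{ whenever }j\unlhd_\q i\}.
\]
\end{pro}
\begin{proof}
The chambers of the orders in $\q$ fill the convex cone $R_\q$. The chambers of the orders $\pi$ with $\xi^\pi=\xi^\sigma$ fill the normal cone of $\xi^\sigma$. So each of these two sets of orders is connected by adjacent transpositions. Applying Lemma~\ref{lem-swap} along paths starting at $\sigma$, we find that each set is contained in the other.
\end{proof}

We now regard $\qhstr(A)$ as a set of vertices of $\Pi(A)$.

\begin{dfn}
The \emph{complex of quasi-hereditary structures} $\K(A)$ is the set of nonempty faces of $\Pi(A)$ all of whose vertices belong to $\qhstr(A)$. We put
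\[
\Omega(A)=\{h\in\R^I\mid\text{every order compatible with $h$ is quasi-hereditary}\}.
\]
\end{dfn}

By Proposition~\ref{pro-vertex}, we have $F(h)\in\K(A)$ if and only if $h\in\Omega(A)$. By \cite[Theorem~1]{DR89a}, $\K(A)$ contains all faces of $\Pi(A)$ if and only if $A$ is hereditary.

\begin{exa}
Let $Q$ be a finite acyclic quiver. The ideal $J_T$ of $\kk Q$ has as basis the paths which meet $T$. So $\Pi(\kk Q)$ is the Minkowski sum, over all paths, of the coordinate simplices spanned by their vertices. For an equioriented quiver of type $\mathbb A$ this is the associahedron \cite{Pos09}, in agreement with the appearance of the Tamari lattice in \cite[Corollary~4.8]{FKR22}.
\end{exa}

\subsection{Faces and mutations}

\begin{lem}\label{lem-sort}
Let $B$ be an algebra and let $S$ be a set of indices such that $e_i$ is heredity in $B$ for every $i\in S$. Then $S$ can be listed so that $e_iBe_j=0$ whenever $j$ precedes $i$.
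\end{lem}
\begin{proof}
Suppose that $i\neq j$ and $e_iBe_j\neq0$. Then the proper submodule $e_iBe_jB$ of $e_iB$ is a nonzero direct sum of copies of $e_jB$, so $\ell(e_jB)<\ell(e_iB)$. It suffices to list $S$ by decreasing length of $e_iB$.
\end{proof}

\begin{pro}\label{pro-face}
The vertex set of a face $F\in\K(A)$ is an interval $[\min F,\max F]$ of $\qhstr(A)$.
\end{pro}
\begin{proof}
Write $F=F(h)$. For $i\in I$ put $T(i)=\{j\mid h(j)>h(i)\}$. Some order compatible with $h$ has the step $(T(i),i)$, so $e_i$ is heredity in $A_{T(i)}$. Applying Lemma~\ref{lem-sort} to each level set of $h$, we obtain a compatible order $\tau$ with $\Delta_\tau(i)=e_iA_{T(i)}$ for all $i$. Dually, there is a compatible order $\sigma$ with $\Delta^\op_\sigma(i)=A_{T(i)}e_i$ for all $i$.

Let $\pi$ be any compatible order. Each $T(i)$ is an upper set of $\pi$, so $\Delta_\tau(i)\in\F(\Delta_\pi)$ and $\Delta^\op_\sigma(i)\in\F(\Delta^\op_\pi)$. By \eqref{eq-order} we get $[\sigma]\preceq[\pi]\preceq[\tau]$.

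Conversely, let $[\sigma]\preceq\q\preceq[\tau]$. By \eqref{eq-surj}, the modules $\Delta_\q(i)$ and $\Delta^\op_\q(i)$ are quotients of $e_iA_{T(i)}$ and $A_{T(i)}e_i$. So $j\unlhd_\q i$ implies $h(j)\leq h(i)$. Thus $h\in R_\q$, and $\q$ is a vertex of $F$.
\end{proof}

\begin{thm}\label{thm-cover}
The following are equivalent for distinct $\p,\q\in\qhstr(A)$.
\begin{enumerate}
\item One of $\p$ and $\q$ covers the other.
\item There are orders $\sigma\in\p$ and $\sigma'\in\q$ which differ by an adjacent transposition.
\item $\p$ and $\q$ are joined by an edge of $\K(A)$.
\end{enumerate}
Suppose that these hold with $\p\prec\q$, and use the notation of Lemma~\ref{lem-swap}. Then $e_jBe_i=0\neq e_iBe_j$, the two structures have the same standard modules in all weights except $i$, and for some $m\geq1$ there is an exact sequence
\[
0\to\Delta_\p(j)^{\oplus m}\to\Delta_\q(i)\to\Delta_\p(i)\to0.
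\]
\end{thm}
\begin{proof}
Assume (1), say $\p\prec\q$, and choose orders $\pi\in\p$ and $\tau\in\q$. Starting from $\pi$, move $\tau_1$ to the first position one place at a time, then move $\tau_2$ to the second position, and so on. By Corollary~\ref{cor-raise}, each new order is quasi-hereditary and its structure lies between the previous one and $\q$. Since $\q$ covers $\p$, one of these moves passes from $\p$ to $\q$. This gives (2).

If (2) holds, choose $h$ whose only compatible orders are $\sigma$ and $\sigma'$. Then $F(h)$ has the two vertices $\p$ and $\q$, which gives (3). By Proposition~\ref{pro-face}, (3) implies (1).

Finally, if $\p\prec\q$, then \eqref{eq-surj} and \eqref{eq-swap} force $e_jBe_i=0$. By Lemma~\ref{lem-swap} we have $e_iBe_j\neq0$. Since $e_j$ is heredity in $B$, the module $e_iBe_jB$ is a direct sum of copies of $e_jB=\Delta_\p(j)$.
\end{proof}

The exact sequence above already appears in Goto's study of adjacent transpositions \cite[Section~3]{Got22}. The new point is that every cover relation arises in this way. We end this section by identifying the faces.

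\begin{pro}\label{pro-hered}
Let $h\in\Omega(A)$ have level sets $S_1,\dots,S_r$, listed from the top down. Put $B_m=A_{S_1\cup\dots\cup S_{m-1}}$ and $H_m=e_{S_m}B_me_{S_m}$. Then each $H_m$ is hereditary, and
\[
[\min F(h),\max F(h)]\cong\prod_{m=1}^r\qhstr(H_m)\cong\qhstr(H_1\times\dots\times H_r).
\]
\end{pro}
\begin{proof}
For $T\subseteq S_m$ we have
\begin{equation}\label{eq-corner}
(H_m)_T=e_{S_m}(B_m)_Te_{S_m}.
\end{equation}
For $i\in S_m\setminus T$, the multiplication map of $e_i$ in $(H_m)_T$ is therefore a direct summand of the one in $(B_m)_T$, which is injective. So every order on $S_m$ is quasi-hereditary for $H_m$, and $H_m$ is hereditary by \cite[Theorem~1]{DR89a}.

An order compatible with $h$ is the same as a family of orders on the sets $S_m$. Consider the exchange of two neighbours in $S_m$. By Lemma~\ref{lem-swap}, Theorem~\ref{thm-cover} and \eqref{eq-corner}, it fixes, raises or lowers the structure on $A$ exactly when it does the same to the structure on $H_m$. The compatible orders in a given structure on $A$ are the linear extensions of a partial order, so they are connected by such exchanges. The same holds for the orders in a structure on $H_m$. We thus obtain a bijection between the two posets.

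Every edge of $F(h)$ is $F(h')$ for some $h'$ close to $h$ with exactly one pair of equal values, so it is given by such an exchange. By Theorem~\ref{thm-cover}, the bijection and its inverse preserve cover relations.
\end{proof}

\section{Intervals of quasi-hereditary structures}\label{sec-interval}

In this section we use Corollary~\ref{cor-raise} to contract certain subsets of $\Omega(A)$.

\subsection{Comparison of the complex with the poset}

\begin{lem}\label{lem-ideal}
For $\q\in\qhstr(A)$, the poset $\{F\in\K(A)\mid\max F\preceq\q\}$ is contractible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem-mccord}, it suffices to contract the space $X$ of all $h\in\Omega(A)$ whose compatible orders $\pi$ satisfy $[\pi]\preceq\q$. Fix $\tau\in\q$. For $0\leq l\leq n$, let $X_l$ consist of the $h\in X$ such that $h(\tau_1)>\dots>h(\tau_l)$ and these values exceed all other values of $h$. Then $X_0=X$, and $X_n$ is the interior of the chamber of $\tau$, which is convex.

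Let $l\geq1$ and let $\chi$ be the indicator function of $\{\tau_1,\dots,\tau_l\}$. For $h\in X_{l-1}$ and $0\leq s\leq1$ put
\[
h_s=h+s\,(1+\max h-\min h)\,\chi.
\]
An order compatible with $h_s$ begins with $\tau_1,\dots,\tau_{l-1}$, and it is obtained from an order compatible with $h$ by moving $\tau_l$ upwards. By Corollary~\ref{cor-raise} we have $h_s\in X_{l-1}$. This homotopy preserves $X_l$, and $h_1\in X_l$. Hence $X_l\subseteq X_{l-1}$ is a homotopy equivalence.
\end{proof}

\begin{thm}\label{thm-homotopy}
The map $F\mapsto\max F$ is a homotopy equivalence from $\K(A)$ to $\qhstr(A)$. Both are weakly homotopy equivalent to $\Omega(A)$.
\end{thm}
\begin{proof}
The map preserves the order, so the first assertion follows from Lemma~\ref{lem-ideal} and the fibre lemma. The second is Lemma~\ref{lem-mccord}.
\end{proof}

\subsection{Homotopy type of intervals}
We model an open interval by the faces at one of its ends, an idea used for hyperplane arrangements in \cite{Ede84,EW85}. For $\p\prec\q$ put
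\[
L(\p,\q)=\{F\in\K(A)\mid\p\preceq\min F\prec\max F=\q\}.
\]

\begin{pro}\label{pro-link}
The poset $L(\p,\q)$ is contractible for all $\p\prec\q$.
\end{pro}
\begin{proof}
We use induction on $n$. For $n=1$ there is no such pair. Fix $\sigma\in\p$ and put $t=\sigma_1$, so that $\Delta_\p(t)=P(t)$.

Suppose first that $t$ is maximal for $\unlhd_\q$. Let $\rr\in[\p,\q]$ and $i\neq t$. By \eqref{eq-surj}, $\Delta_\rr(i)$ is a quotient of $\Delta_\q(i)$ and $\Delta^\op_\rr(i)$ is a quotient of $\Delta^\op_\p(i)$. Neither has a composition factor of weight $t$, so $t$ is maximal for $\unlhd_\rr$. Thus $[\p,\q]$ lies in the face of $\Pi(A)$ spanned by the points $\xi^\pi$ with $\pi_1=t$. This face is a translate of $\Pi(A_{\{t\}})$. An order beginning with $t$ is quasi-hereditary for $A$ exactly when the rest of it is quasi-hereditary for $A_{\{t\}}$. Its standard modules are $P(t)$ and those of $A_{\{t\}}$, so this correspondence preserves and reflects $\preceq$. Hence $L(\p,\q)$ may be computed for $A_{\{t\}}$, and we conclude by induction.

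Now suppose that the set $C$ of elements covering $t$ for $\unlhd_\q$ is nonempty. Let $Y$ be the set of $h\in R_\q\cap\Omega(A)$ such that all vertices of $F(h)$ lie in $[\p,\q]$. Let $X$ be the intersection of $Y$ with the boundary of $R_\q$. Thus $h\in Y$ belongs to $X$ if and only if $h(a)=h(b)$ for some $a\lhd_\q b$. We have $F(h)\in L(\p,\q)$ if and only if $h\in X$. By Lemma~\ref{lem-mccord} it suffices to contract $X$.

\emph{Step 1: if $h\in Y$ and $j\lhd_\q t$, then $h(j)<h(t)$.} We may assume that the weight $j$ occurs in $\Delta_\q(t)$ or in $\Delta^\op_\q(t)$. If $h(j)=h(t)$, choose an order compatible with $h$ in which $j$ is above $t$, and let $\rr\in[\p,\q]$ be its structure. Then $j$ occurs in neither $\Delta_\rr(t)$ nor $\Delta^\op_\rr(t)$. This contradicts the surjections
\[
\Delta_\rr(t)\twoheadrightarrow\Delta_\p(t)=P(t)\twoheadrightarrow\Delta_\q(t),\qquad\Delta^\op_\rr(t)\twoheadrightarrow\Delta^\op_\q(t).
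\]

\emph{Step 2: raising $t$.} For $h\in Y$ put $m(h)=\min_{c\in C}h(c)$. Increase the value $h(t)$ linearly to $m(h)$, keeping the other values fixed. We remain in $R_\q$. Each compatible order along the way is obtained by moving $t$ upwards in an order $\pi$ compatible with $h$. Apply Corollary~\ref{cor-raise} to $\pi$ and $\sigma$ with $l=1$. The new order is quasi-hereditary and its structure lies in $[\p,[\pi]]$. So we remain in $Y$.

If $h\in X$, choose $a\lhd_\q b$ with $h(a)=h(b)$. By Step~1 we have $b\neq t$. If $a=t$, then $m(h)=h(t)$ and nothing moves. Otherwise the equality $h(a)=h(b)$ persists. Hence $X$ deformation retracts onto
\[
X'=\{h\in X\mid h(t)=m(h)\}.
\]

\emph{Step 3: $X'$ is star-shaped.} Since $C$ is an antichain, there is a point in the interior of $R_\q$ which is constant on $C$. It belongs to $Y$. Raising its value at $t$ as in Step~2 gives a point $g\in X'$ with $g(c)=g(t)$ for \emph{all} $c\in C$. Let $h\in X'$ and put $h_s=(1-s)h+sg$ for $0<s<1$. Both $F(h)$ and $F(g)$ contain $\q$, so $\q\in F(h_s)\subseteq F(h)$ by \eqref{eq-convex}. Therefore $h_s\in Y$. Choosing $c\in C$ with $h(c)=h(t)$, we get $h_s(c)=h_s(t)$. Hence $h_s\in X'$.
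\end{proof}

\begin{thm}\label{thm-interval}
Let $\p\prec\q$ in $\qhstr(A)$. If $[\p,\q]$ is the vertex set of a face of $\Pi(A)$ of dimension $d$, then $(\p,\q)$ is homotopy equivalent to $S^{d-2}$ and $\mu(\p,\q)=(-1)^d$. Otherwise $(\p,\q)$ is contractible and $\mu(\p,\q)=0$.
\end{thm}
\begin{proof}
Let $L^\circ=\{G\in L(\p,\q)\mid\min G\neq\p\}$. The map $G\mapsto\min G$ from $L^\circ$ to $(\p,\q)$ reverses the order. For $\rr\in(\p,\q)$, the preimage of $[\rr,\q)$ is $L(\rr,\q)$, which is contractible by Proposition~\ref{pro-link}. By the fibre lemma, $(\p,\q)$ is homotopy equivalent to $L^\circ$.

If $[\p,\q]$ is not the vertex set of a face, then $L^\circ=L(\p,\q)$ by Proposition~\ref{pro-face}, and this poset is contractible. If it is the vertex set of a face $F$ of dimension $d$, then $L^\circ$ consists of the faces strictly between $\{\q\}$ and $F$. This is the poset of nonempty proper faces of the vertex figure of $F$ at $\q$, which is a polytope of dimension $d-1$. So $L^\circ$ is a sphere of dimension $d-2$. Finally, $\mu(\p,\q)$ is the reduced Euler characteristic of $(\p,\q)$.
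\end{proof}

For instance, the five-element modular lattice with three atoms is never an interval in a poset of quasi-hereditary structures.

\section{Algebras of global dimension two}\label{sec-two}

Dlab and Ringel \cite[Theorem~2]{DR89a} proved that an algebra of global dimension at most two is quasi-hereditary by considering a projective module of smallest Loewy length. We show that the same module provides a cone point.

Let $\Sigma(A)$ be the simplicial complex whose faces are the nonempty sets $S\subseteq I$ such that every listing of $S$ is a heredity sequence.

\begin{lem}\label{lem-cone}
Assume that $\gldim A\leq2$, and choose $t\in I$ such that $P(t)$ has smallest Loewy length. Then $\Sigma(A)$ is a cone with apex $t$.
\end{lem}
\begin{proof}
Let $X$ be a module with $\pd X\leq1$ and let $f\colon P(t)^{\oplus a}\to X$ be a morphism. The cokernel of $f$ has projective dimension at most two, so its image has projective dimension at most one and its kernel is projective. If the kernel lies in the radical, then it has smaller Loewy length than $P(t)$, so it is zero.

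In particular, every nonzero endomorphism of $P(t)$ is injective. Hence $D=e_tAe_t$ is a division ring. The kernel of $Xe_t\otimes_De_tA\to X$ is annihilated by $e_t$, so it lies in the radical and is zero. For $X=A$ this says that $e_t$ is heredity. For general $X$ it then says that $X\otimes_AJ_{\{t\}}\to X$ is injective, that is,
\begin{equation}\label{eq-pdone}
\Tor_1^A(X,A_{\{t\}})=0\qquad\text{whenever }\pd X\leq1.
\end{equation}

Let $S\in\Sigma(A)$ and $U\subseteq S$. List $U$ as in Lemma~\ref{lem-sort}. This is a heredity sequence, and each of its steps $(U',i)$ satisfies $e_iA_{U'}=P(i)$. So $J_U$ has a filtration with projective factors, and $\pd A_U\leq1$. By \eqref{eq-pdone}, Lemma~\ref{lem-grid} applies with $\sigma=(t)$ and with $\tau$ any listing of $S\setminus\{t\}$. It shows that inserting $t$ anywhere in $\tau$ gives a heredity sequence. Thus $S\cup\{t\}\in\Sigma(A)$.
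\end{proof}

\begin{thm}\label{thm-two}
If $\gldim A\leq2$, then $\qhstr(A)$ is contractible.
\end{thm}
\begin{proof}
Let $\mathcal P(A)$ be the set of ordered partitions of $I$ such that every total order refining them is quasi-hereditary. We order it so that finer partitions are smaller. It is a set of faces of the permutohedron, and the space attached to it by Lemma~\ref{lem-mccord} is $\Omega(A)$. By Theorem~\ref{thm-homotopy} it suffices to show that $\mathcal P(A)$ is contractible. We use induction on $n$. For the zero algebra, $\mathcal P$ is a point.

Taking the first block defines an order preserving map from $\mathcal P(A)$ to the face poset of $\Sigma(A)$. Let $S\in\Sigma(A)$, and consider the subposet of partitions whose first block contains $S$. On this subposet, splitting off $S$ as a new first block is an order preserving map which lies below the identity. So the subposet is homotopy equivalent to the poset of partitions with first block $S$ \cite[Corollary~10.12]{Bjo95}. This last poset is $\mathcal P(A_S)$.

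Factoring out an ideal generated by a heredity idempotent does not change the $\Ext$ groups between modules over the quotient \cite[Appendix, Statement~3]{DR89a}. Hence $\gldim A_S\leq2$, and $\mathcal P(A_S)$ is contractible by induction. By the fibre lemma, $\mathcal P(A)$ is homotopy equivalent to $\Sigma(A)$, which is contractible by Lemma~\ref{lem-cone}.
\end{proof}

\section{Algebras of global dimension three}\label{sec-three}

Throughout this section, algebras are finite dimensional over a field $\kk$.

\subsection{Adding minimal weights}
We first explain how to discard the orders for which given modules have no standard filtration. The construction is a Morita context in which one pairing is zero, in the spirit of the inductive constructions of \cite{DR89b}.

Let $\La$ be an algebra with index set $I_0$, and let $Z$ be a finite set. For each $z\in Z$ let $N_z$ be a right $\La$-module and $M_z$ a left $\La$-module, \emph{each having $\La$ as a direct summand}. Put $E=\kk^Z$, and regard $N=\bigoplus_zN_z$ as an $E$-$\La$-bimodule and $M=\bigoplus_zM_z$ as a $\La$-$E$-bimodule. Define
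\begin{equation}\label{eq-A}
A=\begin{pmatrix}\La&M\\N&E\oplus(N\otimes_\La M)\end{pmatrix}.
\end{equation}
Here the product $N\times M\to N\otimes_\La M$ is the canonical map, the product $M\times N\to\La$ is zero, and all products of $N\otimes_\La M$ with $N$, $M$ or itself are zero. This multiplication is associative. The ideal $N\oplus M\oplus(N\otimes_\La M)$ is nilpotent with quotient $\La\times E$. So $A$ is basic with index set $I=I_0\sqcup Z$.

\begin{pro}\label{pro-extension}
An order $\pi$ on $I$ is quasi-hereditary for $A$ if and only if the following conditions hold.
\begin{enumerate}
\item Every element of $Z$ is below every element of $I_0$.
\item The restriction $\sigma$ of $\pi$ to $I_0$ is quasi-hereditary for $\La$.
\item $N\in\F(\Delta_\sigma)$ and $M\in\F(\Delta^\op_\sigma)$.
\end{enumerate}
\end{pro}
\begin{proof}
For $T\subseteq I_0$, the algebra $A_T$ is obtained from $\La_T$, $N_T$ and $M_T$ by the same construction. Let $z$ be the largest element of $Z$, and let $T\subseteq I_0$ be the set of elements above it. Then
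\[
e_zA_Te_z=\kk\oplus\bigl((N_z)_T\otimes_\La(M_z)_T\bigr).
\]
The second summand is an ideal of square zero which contains a copy of $\La_T$. So $e_zA_Te_z$ is a division ring only if $T=I_0$, and (1) is necessary.

Assume (1). Since $A_{I_0}=E$ is semisimple, only the steps $(T,i)$ of $\sigma$ have to be considered. Put $e=e_i$. We have $eA_Te=e\La_Te$, and the multiplication map $A_Te\otimes eA_T\to A_T$ is the direct sum of the four maps
\begin{align*}
\La_Te\otimes e\La_T&\to\La_T,& \La_Te\otimes eM_T&\to M_T,\\
N_Te\otimes e\La_T&\to N_T,& N_Te\otimes eM_T&\to N\otimes_\La M_T,
\end{align*}
where the unadorned tensor products are over $e\La_Te$. By Lemma~\ref{lem-filt}, conditions (2) and (3) hold if and only if, at every step, $e\La_Te$ is a division ring and the first three maps are injective. In that case the fourth map is injective too. Indeed, it is obtained by applying $N\otimes_\La-$ to the second map, whose cokernel $M_{T\cup\{i\}}$ lies in $\F(\Delta^\op_\sigma)$, and we can use \eqref{eq-tor}.
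\end{proof}

\subsection{Realization of homotopy types}
Let $\Gamma$ be a nonempty finite simplicial complex with vertex set $V$. Let $\La$ be the algebra with vertices $x$ and $u_k,v_k$ for $k\in V$, with arrows
\[
\alpha_k,\alpha'_k\colon u_k\to x,\qquad\beta_k,\beta'_k\colon x\to v_k,
\]
and with relations $\alpha_k\beta_k=0$ for $k\in V$. For a nonempty set $W\subseteq V$, define a right module $N^W$ by the first sequence below. Define a left module $M^0$ by the second.
\begin{gather}
0\to e_x\La\xrightarrow{(\alpha'_k)}\bigoplus_{k\in W}e_{u_k}\La\to N^W\to0,\label{eq-N}\\
0\to\La e_x\xrightarrow{(\beta'_k)}\bigoplus_{k\in V}\La e_{v_k}\to M^0\to0.\label{eq-M}
\end{gather}
These sequences are exact because no primed arrow occurs in a relation.

\begin{lem}\label{lem-clauses}
We have $\gldim\La\leq2$. An order $\sigma$ is quasi-hereditary for $\La$ if and only if, for every $k\in V$, at least one of $u_k$ and $v_k$ is above $x$. For such an order:
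\begin{enumerate}
\item $N^W\in\F(\Delta_\sigma)$ if and only if $u_k$ is below $x$ for some $k\in W$.
\item $M^0\in\F(\Delta^\op_\sigma)$ if and only if $v_k$ is below $x$ for some $k\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
The radical of $e_{u_k}\La$ is isomorphic to $e_x\La\oplus(e_x\La/\beta_k\La)$, which has projective dimension one. The radicals of the other indecomposable projectives are projective. This bounds the global dimension.

Each $\La_T$ is given by a full subquiver with the induced relations. Its sources and sinks are heredity. If $x\notin T$, the kernel of $\La_Te_x\otimes e_x\La_T\to\La_T$ is spanned by the tensors $\alpha_k\otimes\beta_k$ with $u_k,v_k\notin T$. This describes the quasi-hereditary orders.

By \eqref{eq-N}, $\Tor_1^\La(N^W,\La_T)$ is the kernel of $e_x\La_T\to\bigoplus_{k\in W}e_{u_k}\La_T$. It is nonzero exactly when $x\notin T$ and $u_k\in T$ for all $k\in W$. So (1) follows from Lemma~\ref{lem-filt}, and (2) is dual.
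\end{proof}

Let $A(\Gamma)$ be the algebra \eqref{eq-A} for $Z=\{z,z'\}$ and
\[
N_z=\La\oplus\bigoplus_WN^W,\qquad M_z=\La,\qquad N_{z'}=\La,\qquad M_{z'}=\La\oplus M^0,
\]
where $W$ runs over the nonempty subsets of $V$ which are not faces of $\Gamma$.

\begin{thm}\label{thm-three}
The poset $\qhstr(A(\Gamma))$ is homotopy equivalent to $\Gamma$, and $A(\Gamma)$ has global dimension at most three.
\end{thm}
\begin{proof}
Write $A=A(\Gamma)$. For $h\in\R^I$ put $a_k=h(u_k)-h(x)$ and $b_k=h(v_k)-h(x)$. By Proposition~\ref{pro-extension} and Lemma~\ref{lem-clauses}, we have $h\in\Omega(A)$ if and only if $h(z)$ and $h(z')$ are smaller than all values of $h$ on $I_0$, and
\begin{itemize}
\item[(i)] $\max(a_k,b_k)>0$ for every $k\in V$;
\item[(ii)] the set $\{k\mid a_k\geq0\}$ is empty or a face of $\Gamma$;
\item[(iii)] $b_k<0$ for some $k\in V$.
\end{itemize}
Let $O\subseteq\R^V\times\R^V$ be the open set defined by (i)--(iii). Then $\Omega(A)$ is homeomorphic to $O\times\R\times(0,\infty)^2$.

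By (iii), the open sets $O_k=\{(a,b)\in O\mid b_k<0\}$ cover $O$. Let $S\subseteq V$ be nonempty and put $O_S=\bigcap_{k\in S}O_k$. On $O_S$ we have $a_k>0$ for $k\in S$, by (i). So $O_S$ is empty unless $S\in\Gamma$, by (ii).

Suppose that $S\in\Gamma$. Move the coordinates $b_l$ with $l\notin S$ linearly to $1$. After that, move the coordinates $a_l$ with $l\notin S$ linearly to $-1$. Both homotopies preserve (i)--(iii). They retract $O_S$ onto the nonempty convex set
\[
\{(a,b)\mid a_k>0>b_k\text{ for }k\in S,\ \ a_l=-1\text{ and }b_l=1\text{ for }l\notin S\}.
\]
Thus the cover has nerve $\Gamma$, and all its nonempty intersections are contractible. By the nerve theorem \cite[Corollary~4G.3]{Hat02}, $O$ is homotopy equivalent to $\Gamma$. The first assertion follows from Theorem~\ref{thm-homotopy}.

It remains to bound the global dimension. Put $e=e_{I_0}$ and $G=-\otimes_\La eA$. This functor sends projective $\La$-modules to projective $A$-modules. As a left $\La$-module we have $eA=\La\oplus M$. So for $m\geq1$ the $m$th left derived functor of $G$ is $\Tor_m^\La(-,M)$. By \eqref{eq-N} and \eqref{eq-M}, both $N$ and $M$ have projective dimension at most one. Since $\Omega(A)$ is nonempty, Proposition~\ref{pro-extension} and \eqref{eq-tor} give $\Tor_1^\La(N,M)=0$. Now $\rad e_zA=G(N_z)$ and $\rad e_{z'}A=G(\La)$, so
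\[
\pd_AS(z)\leq2,\qquad\pd_AS(z')\leq1.
\]

Let $i\in I_0$ and $Y=\rad e_i\La$. Then $\pd_\La Y\leq1$ and $\Tor_1^\La(Y,M)=\Tor_2^\La(S(i),M)=0$. Hence $\pd_AG(Y)\leq1$. Consider the exact sequence
\[
0\to\Tor_1^\La(S(i),M)\to G(Y)\to e_iA\to G(S(i))\to0.
\]
Any $A$-module annihilated by $e$ is a module over $A_{I_0}=E$, so it is semisimple. Since $M_z$ is projective, the first term is a direct sum of copies of $S(z')$. Therefore $\pd_AG(S(i))\leq3$. The kernel of $G(S(i))\to S(i)$ is $S(i)\otimes_\La M$. It is a direct sum of copies of $S(z)$ and $S(z')$, so it has projective dimension at most two. We conclude that $\pd_AS(i)\leq3$.
\end{proof}

By Theorem~\ref{thm-two}, the global dimension of $A(\Gamma)$ is exactly three whenever $\Gamma$ is not contractible. We conclude with the smallest such case.

\begin{exa}\label{ex-disconnected}
Let $\Gamma$ consist of two points, with $V=\{1,2\}$. Then $A(\Gamma)$ has seven simple modules. By Proposition~\ref{pro-extension} and Lemma~\ref{lem-clauses}, an order is quasi-hereditary exactly when $z$ and $z'$ are at the bottom, one of $u_1,u_2$ is below $x$, one of $v_1,v_2$ is below $x$, and for neither $k$ are both $u_k$ and $v_k$ below $x$. So the quasi-hereditary orders are the sixteen orders of the shapes
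\[
\{u_1,v_2\}>x>\{u_2,v_1\}>\{z,z'\}\qquad\text{and}\qquad\{u_2,v_1\}>x>\{u_1,v_2\}>\{z,z'\},
\]
where the elements inside each pair of braces are ordered arbitrarily. An adjacent transposition replaces at most one of the two largest elements. Hence no sequence of adjacent transpositions leads from the first shape to the second through quasi-hereditary orders.
\end{exa}

\end{document}
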